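# Dispersed Degrees Stabilize Cyclic Competition on Arbitrary Connected Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Species that dominate one another cyclically tend to oscillate until all but one are lost. Contact networks with unequal degrees can prevent this, as was shown by linear analysis for uncorrelated networks with two degrees. We analyze the mean-field equations on an arbitrary connected network. For any number of species and any invasion rates that admit a unique well-mixed coexistence equilibrium, this equilibrium is asymptotically stable if and only if the network is not regular. For rock-scissors-paper dynamics with rates within a factor of four, the stability is global. For May-Leonard dynamics we obtain the permanence threshold on any network. On uncorrelated networks we also obtain an exact stability criterion and the sharp lower bound on the degree variance required for stability. A single degree distribution stabilizes the equilibrium throughout the heteroclinic regime. The results for uncorrelated networks imply exponentially long coexistence on random graphs with large bounded degrees.

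## I. INTRODUCTION

Why competitors persist together is an old question in ecology and evolutionary game theory. It is especially delicate when no competitor is the best. Bacterial strains [1] and mating types of lizards [2] dominate one another in cycles, and intransitive competition among many species has been proposed as a source of diversity [3].

Cycles alone do not guarantee coexistence. In a well-mixed population, the rock-scissors-paper (RSP) model has only neutral oscillations, and the May-Leonard (ML) model approaches a heteroclinic cycle [4,5]. Lattices can sustain all three species [6], whereas simulations on regular random graphs show global oscillations [7].

Masuda and Konno identified the dispersion of degrees as another stabilizing factor [8]. Using degree-based mean-field equations, they proved linear stability of RSP coexistence for two distinct degrees and equal invasion rates, and remarked that unequal rates can be treated similarly. They evaluated the ML eigenvalues numerically for two degrees and examined other degree distributions by simulation. Schütt and Claussen studied other update rules, again with a linear analysis for two degrees [9]. Nagatani, Ichinose, and Tainaka found a similar effect in small metapopulations [10]. To our knowledge, it has remained open whether every irregular network stabilizes coexistence, whether the population recovers from large perturbations, and how much dispersion the ML model needs.

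Here we address these three questions analytically. Section II treats the RSP model and its extension to many species on any connected network. Section III gives sharp thresholds for the ML model. Section IV transfers the conclusions to the stochastic dynamics.

## II. ROCK-SCISSORS-PAPER DYNAMICS ON NETWORKS

### A. Model

We describe a network by finitely many vertices $v$, weights $p_v>0$ with sum one, and an irreducible nonnegative matrix $A$ satisfying

$$p_vA_{vw}=p_wA_{wv}. \tag{1}$$

The degree of $v$ is $k_v=\sum_wA_{vw}>0$. We write $D=\mathrm{diag}(k_v)$, $\langle f\rangle=\sum_vp_vf_v$, and $\sigma^2=\langle k^2\rangle-\langle k\rangle^2$. The network is regular if $\sigma=0$.

By Eq. (1), $A$ is self-adjoint for the inner product weighted by $p_v$. Its largest eigenvalue $\Lambda=\|A\|$ satisfies $\langle k\rangle\le\Lambda\le k_{\max}$. The Laplacian $D-A$ is positive semidefinite and annihilates only constants. We denote its smallest positive eigenvalue by $g$.

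There are $m\ge3$ species. A vertex in state $i$ turns into state $j$ at rate $a_{ij}\ge0$ per neighbor in state $j$. Let $\rho_{j,v}$ be the probability of state $j$ at $v$, and put $n_{j,v}=\sum_wA_{vw}\rho_{j,w}$. The mean-field dynamics are

$$\dot\rho_{j,v}=\sum_i\left(a_{ij}\rho_{i,v}n_{j,v}-a_{ji}\rho_{j,v}n_{i,v}\right),\qquad \sum_j\rho_{j,v}=1. \tag{2}$$

Two standard descriptions are special cases.

- If $A$ is the adjacency matrix of a connected graph and $p_v$ is constant, Eq. (2) is the individual-based mean-field theory [11]. The graph may have any clustering or degree correlations.
- If $v$ labels the degree $k$, $p_k$ is any degree distribution with finite support, and $A_{kl}=kq_l$ with $q_l=lp_l/\langle k\rangle$, Eq. (2) is the degree-based theory [8,12]. We call this the uncorrelated case. Here $\Lambda=\langle k^2\rangle/\langle k\rangle$.

In the RSP model, the states are $0,1,2$ modulo 3, and the only nonzero rates are $a_j\equiv a_{j-1,j}>0$. Reference [8] uses $(a_0,a_1,a_2)=(1,\lambda,\mu)$.

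### B. Equilibrium

If every vertex has the same state $x=(x_j)$, the right-hand side of Eq. (2) is $k_vf_j(x)$, where $f_j(x)=x_j\sum_i(a_{ij}-a_{ji})x_i$. We assume that the well-mixed equation $\dot x=f(x)$ has exactly one equilibrium $c$ with all $c_j>0$. Equivalently, the linear system

$$\sum_ia_{ij}c_i=\sum_ia_{ji}c_i\quad\text{for all }j \tag{3}$$

has a one-dimensional solution space spanned by a positive vector. The RSP model always satisfies this assumption, with $c\propto(a_2,a_0,a_1)$.

The state $\rho_{j,v}=c_j$ is then an equilibrium on every network, as found for the uncorrelated RSP model in Refs. [8,13]. On a regular network, uniform states remain uniform and conserve $\sum_jc_j\ln x_j$, which has a strict maximum at $c$. The equilibrium is therefore never asymptotically stable when $\sigma=0$.

### C. Stability of coexistence equilibrium

Set $\rho_{j,v}=c_j(1+\epsilon_{j,v})$. At each vertex, the perturbation belongs to $H=\{\xi:\sum_jc_j\xi_j=0\}$. We use the inner product $(\xi,\xi')=\sum_jc_j\bar\xi_j\xi'_j$. By Eq. (3), the operators

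$$(M\xi)_j=\sum_ia_{ij}c_i(\xi_i-\xi_j),\qquad (M^*\xi)_j=\sum_ia_{ji}c_i(\xi_i-\xi_j) \tag{4}$$

are adjoint to each other. Both annihilate constants, so both preserve $H$. Linearizing Eq. (2) gives the Jacobian

$$J=D\otimes M-A\otimes M^*=-(D-A)\otimes S+(D+A)\otimes W, \tag{5}$$

where $S=-(M+M^*)/2$ is self-adjoint and $W=(M-M^*)/2$ is skew-adjoint. Explicitly,

$$(\xi,S\xi)=\frac12\sum_{i,j}a_{ij}c_ic_j|\xi_i-\xi_j|^2,\qquad (W\xi)_j=\frac12\sum_i(a_{ij}-a_{ji})c_i\xi_i. \tag{6}$$

If $W\xi=0$, the uniqueness of $c$ forces $\xi$ to be constant. Hence the smallest singular value $\nu$ of $W$ on $H$ is positive. If $(\xi,S\xi)=0$, then $\xi_i=\xi_j$ whenever $a_{ij}>0$, so $M\xi=M^*\xi=0$ and $W\xi=0$. Hence the smallest eigenvalue $s_0$ of $S$ on $H$ is also positive.

Let $J\epsilon=z\epsilon$ with $\|\epsilon\|=1$. Write $\epsilon=\mathbf 1\otimes\xi+y$ with $\langle y\rangle=0$, so that $|\xi|^2+\|y\|^2=1$. Taking the real part of $(\epsilon,J\epsilon)$ gives

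$$-\mathrm{Re}\,z\ge gs_0\|y\|^2.$$

The eigenvalue equation can also be written as

$$2k\otimes W\xi-z\,\mathbf 1\otimes\xi=(z-J)y.$$

We subtract the network average from both sides, which is an orthogonal projection. Since $|z|\le\|J\|\le2k_{\max}\|M\|$, this yields

$$\sigma\nu|\xi|\le2k_{\max}\|M\|\,\|y\|. \tag{7}$$

Eliminating $|\xi|$ and using $\sigma\nu\le k_{\max}\|M\|$, we find that every eigenvalue satisfies

$$\mathrm{Re}\,z\le-\frac{s_0\nu^2}{5\|M\|^2}\,\frac{g\,\sigma^2}{k_{\max}^2}. \tag{8}$$

The first factor depends only on the species and equals $1/40$ for the RSP model with unit rates. The second depends only on the network.

*For any number of species and any rates satisfying the assumption of Sec. II B, the coexistence equilibrium is asymptotically stable if and only if the network is not regular.*

### D. Global convergence

To treat large perturbations, we average the well-mixed conserved quantity over the network, as is done for Lotka-Volterra systems with diffusion [14]:

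$$V=\sum_vp_v\sum_jc_j\ln\rho_{j,v}. \tag{9}$$

The coupling in Eq. (2) is nonlinear, so the sign of $\dot V$ needs a separate argument.

For a positive probability vector $x$, define $F_j(x)=c_j\sum_ia_{ij}x_i/x_j$. Equation (3) implies $F(x)\cdot x=\sum_{i,j}c_ja_{ji}x_i$. With $\rho_v=(\rho_{j,v})_j$, it follows that

$$\frac{d}{dt}\sum_jc_j\ln\rho_{j,v}=\sum_wA_{vw}\,[F(\rho_v)-F(\rho_w)]\cdot\rho_w .$$

Symmetrizing by Eq. (1), we obtain

$$\dot V=\frac12\sum_{v,w}p_vA_{vw}\,[F(\rho_v)-F(\rho_w)]\cdot(\rho_w-\rho_v). \tag{10}$$

Put $u=\rho_w-\rho_v$, $x=\rho_v+\theta u$, and $\xi_j=u_j/x_j$. Differentiating $F$ along this segment shows that the scalar product in Eq. (10) equals $\int_0^1Q\,d\theta$, where

$$Q=\sum_{i,j}c_ja_{ij}x_i\,\xi_j(\xi_j-\xi_i),\qquad\sum_ix_i\xi_i=0. \tag{11}$$

We show that $Q>0$ for $\xi\ne0$ in two situations.

First, consider the RSP model. With $h_j=c_ja_j$, we have $Q=\sum_jh_jx_{j-1}\xi_j(\xi_j-\xi_{j-1})$. This is positive if no product $\xi_{j-1}\xi_j$ is positive. Otherwise, relabel cyclically so that $\xi_0\xi_1>0$. The constraint in Eq. (11) gives $\xi_2$ the opposite sign, so the term $j=2$ is positive. The term $j=0$ exceeds

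$$-h_0\xi_0x_2\xi_2=h_0\xi_0(x_0\xi_0+x_1\xi_1)>h_0x_0\xi_0^2.$$

Consequently,

$$Q>x_0\left(h_0\xi_0^2-h_1\xi_0\xi_1+h_1\xi_1^2\right)\ge x_0\left(h_0-\frac{h_1}{4}\right)\xi_0^2. \tag{12}$$

Because $h_1/h_0=a_1/a_2$, we have $Q>0$ provided that

$$a_j\le4a_{j+1}\qquad(j=0,1,2). \tag{13}$$

Second, let $m$ be arbitrary and all $a_{ij}$ with $i\ne j$ positive. Rescale time so that the largest and smallest of these rates are $1\pm\delta$. The diagonal rates cancel in $Q$, so we set them to 1. With $c_{\min}=\min_jc_j$, the constraint in Eq. (11) gives

$$Q\ge(1-\delta)|\xi|^2-\delta\sum_jc_j|\xi_j|\,\max_i|\xi_i|\ge\left(1-\delta-\frac{\delta}{\sqrt{c_{\min}}}\right)|\xi|^2 .$$

This is positive if

$$\frac{\max_{i\ne j}a_{ij}}{\min_{i\ne j}a_{ij}}<1+2\sqrt{c_{\min}}. \tag{14}$$

Adding a common constant to all rates does not change $f$. Every community of Sec. II B therefore satisfies Eq. (14) when neutral replacement is frequent enough.

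Under Eq. (13) or (14), $V$ is nondecreasing, which keeps a positive solution away from the boundary. Moreover, $\dot V=0$ only when all vertices have the same state. By LaSalle's invariance principle, the limit set consists of positive uniform solutions $x(t)$. They obey $\dot x=k_vf(x)$ for every $v$. If two degrees differ, then $f(x)=0$ and $x=c$.

For the RSP model, it is enough that each species is initially present somewhere. Positive densities remain positive, so the nonempty set $\Sigma_v$ of species at $v$ is constant on some interval $0<t<t_0$. On this interval, $j-1\in\Sigma_v$ and $j\in\Sigma_w$ for a neighbor $w$ imply $j\in\Sigma_v$. If one vertex carries all three species, this rule gives all three to every vertex. Otherwise, each $\Sigma_v$ contains exactly one species $j_v$ with $j_v+1\notin\Sigma_v$. The rule forbids $j_w=j_v+1$ for neighbors, so $j_v$ is the same everywhere. Species $j_v+1$ would then be absent from the network, a contradiction.

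*On every irregular network, Eq. (13) or (14) implies that all positive solutions converge to the coexistence equilibrium. Under Eq. (13), so does every RSP solution in which the three species are initially present.*

## III. MAY-LEONARD DYNAMICS ON NETWORKS

### A. Model and equilibrium

The ML model allows vacant vertices [6,8]. Each neighbor of species $j$ colonizes a vacant vertex at rate 1. It also converts a vertex of species $j-1$ at rate $a_j>0$ and empties it at rate $b_j-a_j\ge0$. With $e_v=1-\sum_j\rho_{j,v}$,

$$\dot\rho_{j,v}=(e_v+a_j\rho_{j-1,v})\,n_{j,v}-b_{j+1}\rho_{j,v}\,n_{j+1,v}. \tag{15}$$

The RSP model is the case $a_j=b_j$, $e_v=0$. Up to the labeling of species, the ML model of Ref. [8] has $a_j=a=1-\alpha$ and $b_j=b=\beta-1$, with $\alpha<1$ and $\alpha+\beta\ge2$. We use these symmetric rates until Sec. III D and put

$$r=a/b\in(0,1].$$

The coexistence equilibrium is $\rho_{j,v}=\rho^*=(1+\alpha+\beta)^{-1}$. For $r<1$, it is unstable in a well-mixed population, and the heteroclinic cycle attracts [5].

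### B. Stability of coexistence equilibrium

Let $\omega=e^{2\pi\mathrm i/3}$. As in Ref. [8], cyclic symmetry splits the linearization into three modes. A perturbation $u_v$ common to all species obeys $\dot u=-Du$ and decays. The perturbation $\bar\omega^{\,j}u_v$ obeys

$$\dot u=b\rho^*\left[(1-\bar\omega)A-(1-r\omega)D\right]u, \tag{16}$$

and the third mode is its complex conjugate.

Here and in Sec. III C we consider the uncorrelated case with an arbitrary degree distribution. Write $1-r\omega=\sqrt{1+r+r^2}\,e^{-\mathrm i\phi}$, where $0<\phi\le\pi/6$, and define

$$s=\sin\phi=\frac{\sqrt3\,r}{2\sqrt{1+r+r^2}},\qquad \tau=\frac{1+2r}{\sqrt3},\qquad I_*=\frac{\tau}{\cos\phi}.$$

Since $\tau>1/\sqrt3\ge\tan\phi$, we have $I_*>s/\cos^2\phi$.

A number $z$ with $\mathrm{Re}\,z\ge0$ is an eigenvalue of the bracket in Eq. (16) exactly when

$$(1-\bar\omega)\sum_k\frac{q_kk}{z+(1-r\omega)k}=1.$$

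Put $\zeta=z/(1-r\omega)$. Using $(1-r\omega)/(1-\bar\omega)=(1-\mathrm i\tau)/2$, we rewrite this as

$$\Phi(\zeta)\equiv\sum_kq_k\frac{\zeta-k}{\zeta+k}=\mathrm i\tau. \tag{17}$$

The imaginary parts of $\Phi$ and $\zeta$ have the same sign. The eigenvalues with $\mathrm{Re}\,z\ge0$ therefore correspond to the roots of Eq. (17) in the sector $0<\arg\zeta\le\pi/2+\phi$.

We count these roots by the argument principle. The function $\Phi$ has no poles in the sector, tends to 1 at infinity, and maps the positive real axis into $(-1,1)$. On the other boundary ray, $\zeta=\mathrm i\kappa e^{\mathrm i\phi}$ with $\kappa>0$, we have $\Phi=R+\mathrm iI\cos\phi$, where

$$R(\kappa)=\sum_kq_kZ_k\sinh x_k,\quad I(\kappa)=\sum_kq_kZ_k,\quad Z_k=\frac1{\cosh x_k-s},\quad x_k=\ln\frac\kappa k. \tag{18}$$

A root lies on this ray exactly when $R=0$ and $I=I_*$. If there is no such root, the number of roots in the sector is the net number of times that the image of the ray crosses the imaginary axis above $\mathrm i\tau$. At such a crossing $I>I_*$, and

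$$\kappa R'(\kappa)=\sum_kq_k\left(Z_k^2\cos^2\phi-sZ_k\right)\ge I\,(I\cos^2\phi-s)>0.$$

All crossings thus have the same direction, and none cancel.

*For any degree distribution in the uncorrelated case, the ML equilibrium is linearly stable if and only if*

$$I(\kappa)<I_*\quad\text{at every positive zero }\kappa\text{ of }R. \tag{19}$$

### C. Least degree dispersion

The function $R$ runs from $-1$ to $1$, so it has a zero. Fix one, and let an overline denote the average with probabilities $q_kZ_k/I$. Then $\overline{\sinh x}=0$, and

$$\overline{e^{x}}=\overline{e^{-x}}=\overline{\cosh x}=s+1/I\equiv C\ge1.$$

Let $\sigma_\pm^2$ be the variances of $e^{\pm x}$ under this average. Their covariance is $1-C^2$, so $\sigma_+\sigma_-\ge C^2-1$. Returning to the probabilities $q_k$, we have

$$\sum_kq_ke^{\pm x_k}=I\,\overline{e^{\pm x}(\cosh x-s)}=\frac I2\left(\sigma_\pm^2+C^2+1-2sC\right).$$

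The product of the two sums on the left is $\langle k^2\rangle/\langle k\rangle^2$. Since $C^2+1-2sC>0$, the Cauchy-Schwarz inequality gives

$$\frac{\langle k^2\rangle}{\langle k\rangle^2}\ge\frac{I^2}{4}\left(\sigma_+\sigma_-+C^2+1-2sC\right)^2\ge I^2C^2(C-s)^2=C^2. \tag{20}$$

By Eq. (19), stability requires

$$C>C_*\equiv s+\frac1{I_*}=\frac{\sqrt{3(1+r+r^2)}}{1+2r}.$$

Hence it requires

$$\frac{\sigma^2}{\langle k\rangle^2}>\frac{(1-r)(2+r)}{(1+2r)^2}=\frac{(\alpha+\beta-2)(2\beta-\alpha-1)}{(\beta-2\alpha+1)^2}. \tag{21}$$

To see that this bound is sharp, take two degrees $k_1<k_2$ that each hold half of the edge ends, so that $q_{k_1}=q_{k_2}=1/2$. Put $C_0=(k_1+k_2)/(2\sqrt{k_1k_2})$ and $y=\ln(\kappa/\sqrt{k_1k_2})$. Then $\langle k^2\rangle/\langle k\rangle^2=C_0^2$, and

$$R=\frac{\sinh y\,(\cosh y-sC_0)}{\Delta},\qquad I=\frac{C_0\cosh y-s}{\Delta}, \tag{22}$$

where $\Delta=(\cosh y-sC_0)^2+(C_0^2-1)\cos^2\phi$. At the zero $y=0$ of $R$, we have $I=1/(C_0-s)$. At any other zero, $\cosh y=sC_0$ and $I=s/\cos^2\phi<I_*$. Equation (19) thus reduces to $C_0>C_*$.

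*In the uncorrelated case, Eq. (21) is necessary for linear stability for every degree distribution. It is also sufficient for two degrees that share the edge ends equally.*

For the parameters of Ref. [8], $\alpha=2/3$ and $\beta=2$, the bound is $14/25$. The Erdős-Rényi graphs simulated there have $\sigma^2/\langle k\rangle^2\approx1/10$, which is consistent with their reported failure to sustain coexistence.

The required dispersion stays bounded however strong the instability is, because $C_*^2<3$ for all $r\in(0,1]$. Suppose that one vertex in eleven has ten times the degree of the others. Then $q_{k_1}=q_{k_2}=1/2$ and $C_0^2=121/40>3$. *This one distribution stabilizes the equilibrium for all $\alpha<1$ and $\alpha+\beta\ge2$.*

### D. Permanence

We return to an arbitrary network and to the general rates in Eq. (15). The system is permanent if there is $\eta>0$ such that eventually all $\rho_{j,v}\ge\eta$ whenever the three species are initially present. We show that permanence is governed by

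$$\chi=\frac{\Lambda}{k_{\min}}\left(\frac{a_0a_1a_2}{b_0b_1b_2}\right)^{1/3}. \tag{23}$$

This quantity compares invasion rates with exclusion rates, as in the criterion of Schreiber and Killingback for a different, patch-based model [15]. The derivation follows the method of average Lyapunov functions [4,16]. Below, $K$ denotes constants that depend only on the network and the rates.

We first remove the empty state. The total density $N=\sum_j\langle\rho_j\rangle$ obeys $\dot N\ge k_{\min}N-KN^2$. For small $N_0>0$, the compact set $X=\{N\ge N_0\}$ is therefore forward invariant and absorbs every nonempty solution. Let $\Gamma\subset X$ consist of the states in which some species is absent from the whole network. A solution starting in $X\setminus\Gamma$ immediately has all $\rho_{j,v}>0$. Indeed, vacant vertices next to occupied ones are colonized at once, and the argument at the end of Sec. II D applies.

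Next, we describe the motion on $\Gamma$. For small $\delta>0$, let $U_j(\delta)$ be the set where $\rho_{j,v}>1-\delta$ for all $v$. If species $j+1$ is absent, then

$$\dot\rho_{j,v}\ge\min(1,a_j)\,(1-\rho_{j,v})\,n_{j,v}.$$

With equality, this is the order-preserving susceptible-infected equation, whose nonzero solutions increase to 1. Once $\langle\rho_j\rangle\ge\delta'$, the solution therefore enters $U_j(\delta)$ within a time depending only on $\delta$ and $\delta'$, and stays there.

For the same reason, there is a time $L'$ at which every solution starting in $X$ with only species $j-1$ lies in $U_{j-1}(\delta)$. By compactness and continuity, this remains true if initially $\langle\rho_j\rangle\le\delta'$, provided $\delta'$ is small. Let $t_1\le\infty$ be the first time at which $\langle\rho_j\rangle\ge\delta'$. Applying the preceding statement from time $t-L'$, we find a constant $L=L(\delta)$ such that the solution lies in $U_{j-1}(\delta)$ for $L\le t<t_1$ and in $U_j(\delta)$ for $t\ge t_1+L$.

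By continuous dependence, for each $T>2L$ there is an open neighborhood $\mathcal N$ of $\Gamma$ with the following property. For a solution starting in $\mathcal N$, the interval $[0,T]$ consists of at most two intervals, each spent in one of the sets $U_j(2\delta)$, and a remainder of length at most $2L$.

Now choose $\theta_j>0$ such that

$$\theta_{j+1}a_{j+1}\Lambda=\chi\,\theta_{j-1}b_jk_{\min}\qquad(j=0,1,2). \tag{24}$$

These equations are solvable because their product is Eq. (23) cubed.

Suppose that $\chi>1$. Fix a vertex $v_*$ of degree $k_{\min}$, and put $y_j=\rho_{j,v_*}$ and $P=\prod_jy_j^{\theta_j}$. At all times,

$$\frac{d}{dt}\ln y_j\ge-b_{j+1}n_{j+1,v_*}\ge-b_{j+1}k_{\min}.$$

In $U_j(2\delta)$, we also have $\dot\rho_{j+1}\ge[a_{j+1}(1-2\delta)A-K\delta]\rho_{j+1}$ componentwise. The matrix $e^{tA}$ is nonnegative, and its spectral decomposition gives $(e^{tA})_{vv}\ge p_v\psi_v^2e^{t\Lambda}$, where $\psi>0$ is the normalized leading eigenvector. Over an interval of length $\ell$ in $U_j(2\delta)$, the increments of $\ln y_{j+1}$, $\ln y_j$, and $\ln y_{j-1}$ are thus at least

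$$(a_{j+1}\Lambda-K\delta)\ell-K,\qquad-K\delta\ell,\qquad-b_jk_{\min}\ell, \tag{25}$$

respectively. Put $\gamma_0=(\chi-1)k_{\min}\min_j\theta_{j-1}b_j>0$ and choose $\delta$ small. For solutions starting in $\mathcal N$ with $P>0$, Eqs. (24) and (25) give

$$\ln\frac{P(T)}{P(0)}\ge\frac{\gamma_0}{2}(T-2L)-K(L+1).$$

We fix $T$ so that the right-hand side exceeds $\ln2$.

The time-one image of $X$ is compact and forward invariant, and on it $P$ vanishes only at points of $\Gamma$. Hence there is $P_0>0$ such that every state in this image with $P<P_0$ belongs to $\mathcal N$. Whenever $P$ is below $P_0$, it at least doubles in time $T$. Since $d\ln P/dt\ge-K$ always, eventually $P\ge P_0e^{-2KT}$. The time-one image of the set defined by this inequality is compact and consists of positive states, which provides $\eta$. The time needed is uniform on compact sets of initial states containing all three species.

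Suppose instead that $\chi<1$. We now take $P=\prod_j\|\rho_j\|^{\theta_j}$ with $\|\rho_j\|^2=\langle\rho_j^2\rangle$. The logarithmic growth rates of these norms never exceed $K$. In $U_j(2\delta)$, those of $\|\rho_{j+1}\|$, $\|\rho_j\|$, and $\|\rho_{j-1}\|$ are at most

$$a_{j+1}\Lambda+K\delta,\qquad K\delta,\qquad -b_jk_{\min}+K\delta,$$

respectively. For small $\delta$ and large $T$, Eq. (24) then gives $P(T)\le P(0)/2$ for solutions starting in $\mathcal N$. On $X$, this $P$ vanishes exactly on $\Gamma$. Every solution in $X$ with small enough $P$ therefore has $P\to0$.

*The system is permanent if $\chi>1$, and $\Gamma$ attracts a neighborhood of itself if $\chi<1$.* For the ML model, $\chi>1$ reads

$$\frac{\Lambda}{k_{\min}}>\frac{\beta-1}{1-\alpha}. \tag{26}$$

For the RSP model, $\chi=\Lambda/k_{\min}\ge\langle k\rangle/k_{\min}$. *The RSP model is thus permanent on every irregular network, for all invasion rates.*

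Stability and permanence are independent in the ML model. The distribution at the end of Sec. III C has $\Lambda/k_{\min}=11/2$, so for $r<2/11$ a stable equilibrium coexists with an attracting boundary. Conversely, take $r=1/3$, $k_2=10k_1$, and $p_{k_1}=1/10$. Then $\sigma^2/\langle k\rangle^2<0.09$ and $\Lambda/k_{\min}>9$, so the equilibrium is unstable but the system is permanent. Reference [8] observed that stability is lost when $k_1/k_2$ becomes very small at fixed proportions of the two degrees. Equation (26) holds in that limit, so no species is lost in the mean-field dynamics.

## IV. STOCHASTIC DYNAMICS ON RANDOM NETWORKS

The results for the uncorrelated case carry over to the underlying particle systems. Fix a rational distribution $p_k$ on finitely many positive integers, and an integer $d$. Choose a simple graph uniformly among those with $np_k$ vertices of degree $dk$, for values of $n$ at which such graphs exist. Run the transitions of Sec. II A or III A with all rates divided by $d$.

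For vertex sets $Y$ and $Y'$, let $E(Y,Y')$ count the ordered adjacent pairs in $Y\times Y'$, and let $\mathrm{vol}\,Y$ be the sum of the degrees in $Y$. Consider a uniform pairing of the $\mathcal M=nd\langle k\rangle$ edge ends. The mean of $E(Y,Y')$ is $\mathrm{vol}\,Y\,\mathrm{vol}\,Y'/\mathcal M+O(1)$, and switching two pairs changes $E(Y,Y')$ by at most 4. Any function with the latter property deviates from its mean by $h$ or more with probability at most $2e^{-h^2/(16\mathcal M)}$ (Theorem 2.19 of Ref. [17]). We take $h=5\sqrt{n\mathcal M}$ and sum over the $4^n$ pairs of sets. With probability tending to one,

$$\left|E(Y,Y')-\frac{\mathrm{vol}\,Y\,\mathrm{vol}\,Y'}{\mathcal M}\right|\le6n\sqrt{d\langle k\rangle}\quad\text{for all }Y,Y'. \tag{27}$$

For bounded degrees, the pairing is simple with probability bounded away from zero [18]. Hence Eq. (27) also holds with probability tending to one for the uniform simple graph.

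Let $\hat\rho_{j,k}$ be the fraction of the vertices of degree $dk$ that are in state $j$. Each term in its drift is a rate constant times $E(Y,Y')/(dnp_k)$, where $Y$ contains the vertices of that degree in one state and $Y'$ contains all vertices in another. By Eq. (27), the drift equals the uncorrelated mean-field vector field up to $O(d^{-1/2})$ *in every configuration*.

The jumps of $\hat\rho$ have size $O(1/n)$ and total rate $O(n)$. By the exponential martingale inequality [19], its martingale part stays below $d^{-1/2}$ on a fixed interval $[0,2T]$, except with probability exponentially small in $n$. Gronwall's inequality then keeps $\hat\rho$ within $K_Td^{-1/2}$ of the mean-field solution with the same initial value, where $K_T$ is independent of $d$ and $n$.

We apply this estimate to two choices of compact sets $B$ and $B_0$.

- If the equilibrium is asymptotically stable, $B$ is an arbitrarily small closed ball around it, and $B_0$ is a compact subset of its basin.
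- If $\chi>1$, $B$ is the set where all $\rho_{j,k}\ge\eta/2$, and $B_0$ is a compact set of states containing all three species.

In either case, for large $T$, every mean-field solution starting in $B\cup B_0$ stays a fixed distance inside $B$ during $[T,2T]$. For large $d$, the process started in $B\cup B_0$ therefore lies in $B$ throughout $[T,2T]$, except with exponentially small probability. We apply the Markov property at multiples of $T$ and add the failure probabilities.

*For every sufficiently large fixed $d$, there is $\gamma>0$ such that, starting from $B_0$, the fractions $\hat\rho$ remain in $B$ for $T\le t\le e^{\gamma n}$ with probability tending to one as $n\to\infty$.*

## V. DISCUSSION

### A. Summary of the results

Any inequality of degrees stabilizes the neutral coexistence equilibrium of the mean-field dynamics, on any connected network and for any number of species [Eq. (8)]. The stability is global under Eq. (13) or (14), which includes the equal-rate RSP model of Ref. [8]. The ML model needs a finite amount of heterogeneity. Its local stability on uncorrelated networks is decided by Eq. (19), with the sharp variance bound (21). Its permanence on any network has the threshold (26).

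### B. Relations to amplitude death of coupled oscillators

Masuda and Konno interpreted their mechanism as desynchronization of oscillators with different frequencies [8]. Equation (5) makes this precise. The Laplacian damps every nonuniform perturbation, and unequal degrees prevent a uniform perturbation from remaining uniform. This is the type of condition introduced by Shizuta and Kawashima for partially dissipative systems [20]. In the ML model each oscillator is itself unstable. Equation (17) is then analogous to the characteristic equation for amplitude death [21], with the degree setting both the frequency and the coupling strength.

### C. Difference from other kinds of heterogeneity

In Ref. [15], persistence arises from payoffs that vary among patches. Here all contacts obey the same rules. An invader grows at a rate set by $\Lambda$, while a defeated species lingers on the least connected vertices. Our setting also differs from studies of heterogeneous food webs and interaction networks [22,23], in which the vertices are species.

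### D. Remaining problems

We have not proved global convergence of the RSP model when Eq. (13) fails, although local stability and permanence hold for all rates. Equation (21) concerns uncorrelated networks only, and the borderline case $\chi=1$ is not treated. Finally, Sec. IV requires large degrees. When degrees are small, neighboring states are correlated, and the thresholds of the particle systems may differ from those derived here.
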